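# Robust Mean Estimation after Optimization: Heavy Tails and Random Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much expected revenue can safely be promised for a decision that was optimized on the same data. Revenues are non-negative and may have arbitrarily heavy tails. Give the $n$ samples in a convex program with $d$ variables independent exponential weights. We prove that the Kullback-Leibler (KL) distributionally robust estimator, evaluated at the solution, then overestimates with probability at most $e^{-\lambda}$, provided the $2d$ largest revenues are discarded and the radius is $(\lambda+O(d\log(2+\lambda/d)))/(n-2d)$. This holds for every distribution and every $n>2d$, without moment bounds, Lipschitz constants or covering numbers. Without the weights it can fail with probability one, already for $d=2$. For concave revenues we deduce a decision rule that is least conservative among all safe rules, up to a factor $1+\varepsilon$ in $\lambda$, once $\lambda$ is large compared with $d$.

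## 1 Introduction

A stochastic program asks for a decision $x\in X$ that maximizes an expected revenue
$$\mu(x)=\mathbb E_{\mathbb P}[\zeta(x,\xi)].$$
Usually $\mathbb P$ is known only through independent samples $\xi_1,\dots,\xi_n$. A data-driven method turns these into a decision $\hat x$ and a promised revenue $\hat c$. The promise can be trusted if disappointment is rare:
$$\mathbb P[\hat c>\mu(\hat x)]\le e^{-\lambda}.\tag{1}$$
Among the methods that satisfy (1), we would like the one that promises most.

Van Parys, Mohajerin Esfahani and Kuhn (2021) and Bennouna and Van Parys (2021) showed that, asymptotically and for bounded revenues, the answer is distributionally robust optimization with the KL divergence (KL-DRO). For a distribution $\hat{\mathbb P}$ on $[0,\infty)$, the KL-DRO estimator is the smallest mean of any $\mathbb Q$ with $\mathrm{KL}(\hat{\mathbb P},\mathbb Q)\le r$. We only use its dual form
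$$\hat e^{\rm KL}_r(\hat{\mathbb P})=\max_{\alpha\ge0}\ e^{-r}\exp\Big(\int\log(\alpha+u)\,\mathrm d\hat{\mathbb P}(u)\Big)-\alpha .\tag{2}$$

Van Parys and Zwart (2025) took this theory to heavy tails, for a *fixed* decision. With $r=\lambda/n$ they bounded the disappointment probability by $(e\lambda\log n+e^2)e^{-\lambda}$, and they proved that the estimator is least conservative under regular variation. Ming et al. (2026) and Zhu and Duchi (2026) have since removed the prefactor. Van Parys and Zwart (2026) study optimal mean estimators under moment constraints.

These results do not give (1), because $\hat x$ depends on the data. Van Parys and Zwart (2025) refer to covering numbers for that step. Known guarantees for optimized decisions are asymptotic (Lam 2019; Duchi, Glynn and Namkoong 2021) or assume boundedness, Lipschitz continuity or entropy bounds (Duchi and Namkoong 2019; Carmon, Livni and Yehudayoff 2024). Such assumptions give up the main attraction of (2), which needs no information about the distribution.

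For problems with sampled *constraints*, much more is known. The scenario theory of Campi and Garatti (2008) bounds the risk of the solution of any convex program in terms of its dimension alone. It relies on the solution being determined by $d$ of the samples. The optimizer of a sample *average* depends on all of them, and we know of no comparable theory in that case.

### 1.1 Contributions

We give such a theory. It requires one change to the optimization problem: each sample is multiplied by an independent exponential weight.

Theorem 3.1 shows that (2) remains valid at the solution of any convex program weighted in this way, with a correction that depends only on $d$ and $\lambda$. The revenue can be any non-negative measurable function. It need not be concave, or even related to the objective. By contrast, Proposition 2.1 shows that the ordinary KL-DRO decision has no distribution-free guarantee at any radius.

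Theorem 3.2 extends least conservativeness from estimators to decisions, for all concave revenues with finite mean. Any revenue that some safe method can reliably promise is also promised by a single weighted convex program.

The proofs rest on a leave-one-out inequality for the *law* of the weighted optimizer (Proposition 4.2). It says that this law reacts to the deletion of a sample as if only $2d$ samples were essential.

Exponential weights go back to the Bayesian bootstrap of Rubin (1981). Newton and Raftery (1994) and Jin, Ying and Wei (2001) used weighted optimizers to approximate posterior and sampling distributions. The closest ideas to ours are stable sample compression (Bousquet et al. 2020) and the stability of bagged predictions (Soloff, Barber and Willett 2024). The former needs the output to be determined by a few samples, while the latter concerns averages of bounded outputs.

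### 1.2 Outline

Section 2 describes the obstacles, and Section 3 states the results. Sections 4 and 5 prove the two theorems. The shorter proofs are in Appendix A.

### 1.3 Notation

We write $S_k(y)$ for the sum of the $k$ smallest entries of a vector $y$, with $S_0=0$. Functions of vectors are taken entrywise. The weights $w_1,\dots,w_n$ are independent exponential variables of mean one, independent of the data. Probabilities are over data and weights together, and $\mathbb E_w$ averages over the weights alone. Integrands are jointly measurable and probability spaces are complete.

## 2 Difficulties with existing approaches

### 2.1 Optimizing the KL-DRO estimator

A method $(\hat x,\hat c)$, possibly randomized, is *safe at rate $\lambda$* if (1) holds for every distribution of $\xi$. The natural candidate maximizes (2) over $x$ and promises the optimal value. It is not safe.

**Proposition 2.1.** *For every $n\ge1$, $r>0$ and $\delta>0$ there are a polygon $X\subset\mathbb R^2$, continuous concave revenues $\zeta(\cdot,\xi):X\to[0,2]$ and a finitely supported $\mathbb P$ such that, for every sample, the KL-DRO problem has a unique solution $\hat x$, its optimal value is at least $e^{-r}/2$, and $\mu(\hat x)\le\delta$.*

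In the example the decision memorizes the sample. We combine the planar construction of Feldman (2016) with an encoding of the sample in the unique optimizer, as in Burla and Livni (2026). In particular, no covering argument can make (2) valid for all decisions at once without further assumptions.

### 2.2 Scenario programs

Suppose that $\hat x\in\mathbb R^d$ is the unique minimizer of a linear function under $n$ sampled convex constraints. Campi and Garatti (2008) prove that its probability of violating a new constraint exceeds $\epsilon$ with probability at most
$$\sum_{j<d}\binom nj\epsilon^j(1-\epsilon)^{n-j},\tag{3}$$
with equality for fully supported problems. For $\epsilon=\lambda/n$ and large $n$, this is about $e^{-\lambda}\sum_{j<d}\lambda^j/j!$. We seek a bound of this form for expected values.

### 2.3 The role of the dimension

Every method must pay a price linear in $d$, as a standard example shows.

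**Proposition 2.2.** *Let $1\le d\le n$. There are non-negative affine revenues on $[0,1]^d$ such that, for every method, there is a distribution under which some decision earns $1$ surely while $\mathbb P[\mu(\hat x)\le1-d/(16n)]\ge1/8$.*

## 3 KL-DRO with random weights

Let $\varphi(\cdot,\xi):\mathbb R^d\to(-\infty,\infty]$, $d\ge1$, be lower semicontinuous and convex. Assume that every finite combination of these functions with positive coefficients attains a finite minimum. Let $\hat z$ be the solution of least norm of
$$\min_{z\in\mathbb R^d}\ \sum_{i=1}^nw_i\,\varphi(z,\xi_i).\tag{4}$$
This form covers sample average approximation and scenario programs. With one or two dual variables it also covers Wasserstein and divergence DRO with convex losses (Mohajerin Esfahani and Kuhn 2018; Ben-Tal et al. 2013).

**Theorem 3.1.** *Let $\zeta(z,\xi)\in[0,\infty)$ be any measurable function and $\mu(z)=\mathbb E_{\mathbb P}[\zeta(z,\xi)]$. Let $k=n-2d\ge1$ and $p=6d+2$. Let $\hat{\mathbb P}$ be the uniform distribution on the $k$ smallest of $\zeta(\hat z,\xi_1),\dots,\zeta(\hat z,\xi_n)$. Then, for every $\mathbb P$ and every $r\ge p/k$,*
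$$\mathbb P\big[\hat e^{\rm KL}_r(\hat{\mathbb P})>\mu(\hat z)\big]\le\Big(\frac{ekr}{p}\Big)^pe^{-kr}.\tag{5}$$
*In particular, this probability is at most $e^{-\lambda}$ for*
$$r=\frac{\lambda+2p+p\log(1+\lambda/p)}{k}.\tag{6}$$

The form of (5) is sharp. In a fully supported scenario program, let $\zeta$ indicate that the constraint is met. The estimate is then $e^{-r}$, and (3) shows that $p$ cannot be taken below $d-1$. We do not know the best constant in front of $d$.

Some revenues must also be discarded. Take $\varphi(z,\xi)=|z-\xi|$ with $\xi$ uniform on $[0,1]$, and $\zeta(z,\xi)=\mathbf 1\{z=\xi\}$. Then $\mu\equiv0$, but $\hat z$ is a data point, so the untrimmed estimate is positive.

We turn to optimality. From now on $X\subset\mathbb R^d$ is compact and convex, and $\zeta(\cdot,\xi):X\to[0,\infty)$ is concave and upper semicontinuous. For $t\in(0,1)$ define
$$v_r(\mathbb Q)=\max_{x\in X,\ \alpha\ge0}\ e^{-r}\,\mathbb E_{\mathbb Q}\big[(\alpha+\zeta(x,\xi))^{-t}\big]^{-1/t}-\alpha .\tag{7}$$
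This is the KL-DRO problem with the geometric mean in (2) replaced by a power mean. Our $t$ will be small. It prevents the decision from relying on a few very large observations.

Problem (7) amounts to minimizing $\mathbb E_{\mathbb Q}[\varphi(z,\xi)]$ over $z=(x,\alpha,\nu)\in X\times[0,\infty)^2$, where
$$\varphi(z,\xi)=\alpha-\frac{e^{-r}}t\Big((1+t)\nu-\frac{\nu^{1+t}}{(\alpha+\zeta(x,\xi))^t}\Big)\tag{8}$$
and $0/0=0$. Indeed, the optimal $\nu$ is the power mean. The function (8) is lower semicontinuous and convex, because $\nu^{1+t}g^{-t}$ is a perspective function that is nonincreasing in $g$.

Fix $\lambda,\varepsilon,\kappa>0$. Put $t=\kappa/\lambda$ and $r_j=(1+j\varepsilon)\lambda/n$. Our method has two steps.

1. Obtain $\hat x$ by solving (4), with $\varphi$ given by (8) at radius $r_1$.
2. Promise $\hat c=\hat e^{\rm KL}_r(\hat{\mathbb P})$ as in Theorem 3.1, with $r$ from (6). There are $d+2$ variables, so $k=n-2d-4$ and $p=6d+14$.

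**Theorem 3.2.** *There is a universal constant $C$ with the following property. Suppose that*
$$\varepsilon\le\tfrac12,\qquad\lambda\le\tfrac n2,\qquad C(d+1)/\varepsilon^2\le\kappa\le\varepsilon\lambda/C.$$
*Let $\mathbb P$ be any distribution with $\mu<\infty$ on $X$, and put $v=v_{r_2}(\mathbb P)$.*

*(i) The method is safe at rate $\lambda$.*

*(ii) $\mathbb P[\hat c<v]\le e^{-\varepsilon^2\kappa/C}$.*

*(iii) Suppose that some scenario $\xi_0$ has $\zeta(\cdot,\xi_0)=0$. Then every method $(\hat x',\hat c')$ that is safe at rate $(1+3\varepsilon)\lambda$ satisfies $\mathbb P[\hat c'\le v]\ge e^{-3\kappa}$.*

The scenario $\xi_0$ need not have positive probability. It expresses that no lower bound on the revenue other than zero is known.

To read the theorem, fix $d$, $\varepsilon$ and $\kappa$, and let $\lambda(n)\to\infty$, however slowly. Suppose that a competitor as in (iii) promises at least $c_n$ with probability tending to one. By (iii), eventually $c_n\le v$. By (ii), our method then promises at least $c_n$ with probability at least $1-e^{-\varepsilon^2\kappa/C}$, which is close to one for large $\kappa$.

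Van Parys and Zwart (2025) compare estimators sample by sample, whereas we compare the levels reached with high probability. In return, the decision is optimized, no regular variation is needed, and the statement holds at finite $n$.

The next result bounds the quality of the decision in absolute terms. Write $\sigma_a(x)=\mathbb E_{\mathbb P}[|\zeta(x,\xi)-\mu(x)|^a]^{1/a}$.

**Proposition 3.3.** *There is a universal constant $C'$ such that, for $\ell\ge1$ and $\rho=C'(d+\ell)/n\le1$, the parameters can be chosen from $d$ and $\ell$ alone so that, with probability at least $1-2e^{-\ell}$,*
$$\mu(\hat x)\ge\hat c\ge\sup_{x\in X,\ 1<a\le2}\ (1-2\rho)\mu(x)-3\sigma_a(x)\rho^{1-1/a}.$$

Thus only the tail at the best decision matters, and the method adapts to it. Finally, the randomness can be averaged out.

**Proposition 3.4.** *In the setting of Theorem 3.2 there is a deterministic method $(\bar x,\bar c)$ with $\mathbb P[\bar c>\mu(\bar x)]\le2e^{-\lambda}$ and $\mathbb P[\bar c<v]\le2e^{-\varepsilon^2\kappa/C}$.*

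## 4 Proof of Theorem 3.1

The argument runs as follows. For smooth costs, the weights that produce a given solution $z$ form the cone $\{w>0:\sum_iw_i\nabla\varphi(z,\xi_i)=0\}$. Deleting sample $i$ means passing to the face $w_i=0$. The conditional law of $w$ on the cone is a mixture of log-concave laws, and this forces the faces to carry enough mass. The resulting inequality compares the moments of a likelihood ratio for $n$ and $n-1$ samples. Induction on $n$ then finishes the proof.

### 4.1 A leave-one-out inequality

We use the theorem of Prékopa (1973) that marginals of log-concave functions are log-concave. The last assertion of the next lemma is akin to the B-spline recurrence of Micchelli (1980).

**Lemma 4.1.** *Let $N\subset\mathbb R^n$ be a subspace of dimension $n-d$ that meets $(0,\infty)^n$. Let $a_i>0$, and let $s_i\ge0$ be integers with sum $d$. Let $w$ have density proportional to $\pi(w)=\prod_iw_i^{s_i}e^{-a_iw_i}$ on $N\cap(0,\infty)^n$. Denote the density of $w_i$ by $f_i$ and its mean by $m_i$, and put $\gamma_i=m_if_i(0+)$. Then*
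$$\sum_ia_im_i=n,\qquad0\le\gamma_i\le1,\qquad\sum_i\gamma_i\ge n-2d.$$

*Proof.* The cone has dimension $n-d$ and the monomial has degree $d$. In polar coordinates, $\sum_ia_iw_i$ is therefore gamma distributed with shape $n$. This gives the first claim.

By Prékopa's theorem, $f_i(u)=u^{s_i}G_0(u)$ with $G_0$ log-concave and integrable. The iterated tails $G_{j+1}(u)=\int_u^\infty G_j$ are log-concave too. Since $G_{j+2}'=-G_{j+1}$ and $G_{j+2}''=G_j$, it follows that
$$G_j(0+)\,G_{j+2}(0)\le G_{j+1}(0)^2,\qquad\text{where }G_{j+1}(0)=\frac1{j!}\int_0^\infty u^jG_0(u)\,\mathrm du.$$
Take $j=s_i$. If $s_i=0$, this says $\gamma_i\le1$. If $s_i\ge1$, then $\gamma_i=0$, and it says
$$s_i\,m_i\,\mathbb E[1/w_i]\le s_i+1.\tag{9}$$

The vector $m$ lies in $N$. Translating by $\tau m$ with $\tau>0$ gives
$$e^{-\tau n}\,\mathbb E\prod_i\Big(1+\frac{\tau m_i}{w_i}\Big)^{s_i}=\mathbb E\,\frac{\pi(w+\tau m)}{\pi(w)}=\Pr[w_i>\tau m_i\ \forall i]\ge1-\sum_i\Pr[w_i\le\tau m_i].$$
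The left side is $e^{-\tau n}$ times a polynomial in $\tau$, and both sides equal one at $\tau=0$. Comparing derivatives there and using (9),
$$\sum_i\gamma_i\ge n-\sum_{i:\,s_i\ge1}(s_i+1)\ge n-2d.\qquad\square$$

Now fix the data and write $\varphi_i=\varphi(\cdot,\xi_i)$. Let $Z(w)$ be the least-norm minimizer of $\sum_{i:\,w_i>0}w_i\varphi_i$.

**Proposition 4.2.** *Let $k=n-2d\ge1$. Let $F,K_i,a_i,b_i$ be Borel functions on $\mathbb R^d$ with values in a compact subinterval of $(0,\infty)$, all evaluated at $Z(w)$. Let $\Pi$ and $\Pi_i$ be the measures with Lebesgue density $F\exp(-\sum_ja_jw_j)$ on $(0,\infty)^n$ and on its open face $\{w_i=0\}$, respectively. Then*
$$\sum_i\int K_i\,\mathrm d\Pi_i\ \ge\ \int\Big(n-4d+S_k(\log(Kb))-\sum_i(b_i-a_i)w_i\Big)\,\mathrm d\Pi.\tag{10}$$

*Proof. Step 1: regular costs.* Let $R$ be the open set of $z$ at which any $d$ of the gradients $\nabla\varphi_i(z)$ are linearly independent. Assume that the $\varphi_i$ are smooth and strongly convex, and that $Z(w)\in R$ for almost every $w$.

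Let $D(z)$ be the $d\times n$ matrix of gradients, and put $H(z,w)=\sum_iw_i\nabla^2\varphi_i(z)$. Then $Z(w)=z$ if and only if $D(z)w=0$, and the derivative of $Z$ is $-H^{-1}D$.

For a set $J$ of $d$ indices, the map $w\mapsto(Z(w),w_{J^c})$ is injective on $Z^{-1}(R)$, with Jacobian $|\det D_J|/\det H$. Hence
$$\mathrm dw=\det H(z,w)\ \sigma_z(\mathrm dw)\,\mathrm dz,\qquad\sigma_z(\mathrm dw)=|\det D_J(z)|^{-1}\prod_{j\notin J}\mathrm dw_j.\tag{11}$$
Here $\sigma_z$ is Lebesgue measure on $\ker D(z)$ divided by $\sqrt{\det DD^\top}$, so it does not depend on $J$. For $i\notin J$, the same formula with $\mathrm dw_i$ deleted holds on the part of the face $\{w_i=0\}$ where $Z\in R$. The rest of that face only adds to the left side of (10).

It therefore suffices to prove (10) for each fixed $z\in R$, where $F,K,a,b$ are constants. We may assume that $\ker D(z)$ meets $(0,\infty)^n$, since otherwise the right side vanishes.

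Write each Hessian as a sum of positive semidefinite matrices of rank one. By the Cauchy-Binet formula, $\det H(z,w)$ is a homogeneous polynomial in $w$ of degree $d$ with non-negative coefficients. Both sides of (10) are linear in this polynomial, so we may replace it by one monomial. After normalization we are in the setting of Lemma 4.1.

The mass of the $i$th face is then $f_i(0+)$. To see this, choose $J\not\ni i$ and let $w_i\downarrow0$ in (11). No coordinate in $J$ vanishes identically on $\ker D(z)\cap\{w_i=0\}$, because $z\in R$ and $n\ge d+2$. So the integrand converges almost everywhere, and dominated convergence applies.

Since $\sum_ia_im_i=n$, the claim becomes $\sum_i(K_if_i(0+)+b_im_i)\ge2k+S_k(\log(Kb))$. This holds because
$$\sum_i\big(K_if_i(0+)+b_im_i\big)\ge2\sum_i\sqrt{\gamma_iK_ib_i}\ge2\sum_i\gamma_i\sqrt{K_ib_i}\ge2S_k(\sqrt{Kb})\ge2k+S_k(\log(Kb)).$$
The two middle inequalities use $\gamma_i\in[0,1]$ and $\sum_i\gamma_i\ge k$.

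*Step 2: general costs and continuous $F,K,a,b$.* Write $\varphi_i=\sup_{j\ge1}l_{ij}$ with $l_{ij}$ affine, and consider
$$\tilde\varphi_i(z)=\frac1M\log\Big(\frac1M\sum_{j\le M}e^{Ml_{ij}(z)}\Big)+\delta\|z\|^2+\omega_i^\top z.$$
These costs satisfy the assumptions of Step 1 for almost every $\omega$. Indeed, fix $w>0$ and take $\omega$ standard Gaussian. The minimizer depends on $\omega$ only through $\sum_iw_i\omega_i$. Given this sum, any $d$ of the $\omega_i$ have a joint density, as $n>d$. So the minimizer lies in $R$ almost surely, and Fubini's theorem gives the claim.

Now let $\omega\to0$, then $M\to\infty$, then $\delta\downarrow0$. For every $w$ in the open orthant or in an open face, the minimizers converge at each stage:

- The first limit follows from strong convexity.
- In the second, the first term of $\tilde\varphi_i$ lies between $\max_{j\le M}l_{ij}-(\log M)/M$ and $\varphi_i$. The minimizers are thus bounded, and every limit point is the unique minimizer of $\sum_iw_i(\varphi_i+\delta\|\cdot\|^2)$.
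- The third is the convergence of Tikhonov regularization to the minimizer of least norm.

Dominated convergence preserves (10) in each limit.

*Step 3: Borel functions.* Approximate $F,K,a,b$ by continuous functions with the same bounds, almost everywhere for the sum of the laws of $Z$ under exponential weights on the orthant and on its $n$ faces. Dominated convergence applies once more. $\square$

### 4.2 Disappointment upper bound

We need two elementary lemmas. The second uses the uniform mixture of Cover (1991) to deal with the maximum over $\alpha$ in (2).

**Lemma 4.3.** *Let $A$ be differentiable on $[0,1)$ with $A(0)=1$. If $(1-\theta)A'(\theta)+(n-p)A(\theta)\le n(1-\theta)^{-p}$ for all $\theta$, then $A(\theta)\le(1-\theta)^{-p}$.*

*Proof.* The hypothesis says that $(1-\theta)^{p-n}\big(A(\theta)-(1-\theta)^{-p}\big)$ is nonincreasing. This function vanishes at zero. $\square$

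**Lemma 4.4.** *Let $\chi_1,\dots,\chi_k\ge0$ and $g_j(\beta)=1-\beta+\beta\chi_j$. Put $W=\prod_jg_j$ and $W_j=\prod_{l\ne j}g_l$. Let $\hat\beta$ maximize $W$ on $[0,1]$, and let $\beta_j=\int_0^1\beta W_j/\int_0^1W_j$. Then $\delta_j=\log(g_j(\hat\beta)/g_j(\beta_j))$ satisfies $\sum_j\delta_j\le1$ and $\sum_j\delta_j^2\le1$.*

*Proof.* We have $g_j(\beta_j)=\int W/\int W_j$ and $\sum_jg_j(\hat\beta)W_j(\beta)=kW(\beta)+(\hat\beta-\beta)W'(\beta)$. Integration by parts gives $\int(\hat\beta-\beta)W'\le\int W$. Hence $\sum_je^{\delta_j}\le k+1$, which implies the first claim.

Let $\bar\beta=\int\beta W/\int W$. By Cauchy-Schwarz, $(\int W)^2\le\int W_j\int g_jW$, that is, $g_j(\beta_j)\le g_j(\bar\beta)$. First-order optimality of $\hat\beta$ gives $\sum_jg_j(\bar\beta)/g_j(\hat\beta)\le k$. So $\sum_je^{-\delta_j}\le k$, and $\sum_j\delta_j^2\le\sum_j(e^{\delta_j}+e^{-\delta_j}-2)\le1$. $\square$

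*Proof of Theorem 3.1.* Let $\chi(z,\xi)\ge0$ be bounded, with $\mathbb E_{\mathbb P}[\chi(z,\xi)]\le1$ for all $z$. Sort the values $\chi(z,\xi_i)$ as $\chi_1\le\dots\le\chi_n$, and define
$$L(z)=\max_{0\le\beta\le1}\prod_{j\le n-2d}(1-\beta+\beta\chi_j),\qquad A_n(\theta)=\mathbb E[L(\hat z)^\theta].$$
We show by induction on $n\ge2d$ that $A_n(\theta)\le(1-\theta)^{-p}$ on $[0,1)$. For $n=2d$ the product is empty.

Let $n>2d$, and let $L_i(z)$ be the statistic computed without $\xi_i$. Let $j$ be the smaller of $k$ and the rank of $\chi(z,\xi_i)$. The values retained in $L_i(z)$ are $\chi_1,\dots,\chi_k$ with $\chi_j$ removed. Hence the number $\beta_j$ of Lemma 4.4 is a function of $z$ and the samples other than $\xi_i$.

Apply Proposition 4.2 with $a=b=1$, $F=L^\theta$ and
$$K_i=(L_i/L)^\theta\,\big(1-\beta_j+\beta_j\chi(z,\xi_i)\big).$$
On the face $w_i=0$, the solution, $L_i$ and $\beta_j$ are independent of $\xi_i$. The left side of (10) therefore has expectation at most $nA_{n-1}(\theta)$.

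For the right side, put $y_j=\log g_j(\hat\beta)$. These numbers are nondecreasing in $j$, sum to $\log L\ge0$, and are bounded. From $L_i\ge L/g_j(\hat\beta)$ and $\chi(z,\xi_i)\ge\chi_j$ we get
$$\log K_i\ge(1-\theta)y_j-\delta_j.$$
As $i$ runs through any $k$ samples, $j$ runs through $1,\dots,k$, except that $m\le2d$ of these indices are replaced by $k$. This does not decrease the sum of the $y_j$. By Cauchy-Schwarz and Lemma 4.4, it increases the sum of the $\delta_j$ by at most $\sqrt{m+m^2}\le2d+1$. Thus
$$S_k(\log K)\ge(1-\theta)\log L-(2d+2).$$
Taking expectations in (10) now gives
$$nA_{n-1}(\theta)\ge(n-p)A_n(\theta)+(1-\theta)A_n'(\theta),$$
and Lemma 4.3 completes the induction.

Finally, take $\chi=\min(\zeta,M)/(\mu+1/M)$ and let $M\to\infty$. With $\zeta_{(j)}$ the sorted revenues at $\hat z$, Fatou's lemma gives
$$\mathbb E[\hat L^\theta]\le(1-\theta)^{-p},\qquad\hat L=\sup_{\alpha>0}\ \prod_{j\le k}\frac{\alpha+\zeta_{(j)}}{\alpha+\mu(\hat z)}.\tag{12}$$
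By (2), disappointment implies $\hat L>e^{kr}$. Markov's inequality with $\theta=1-p/(kr)$ proves (5). For the radius (6) we have $kr/p\le e(1+\lambda/p)$, so the bound is at most $e^{-\lambda}$. $\square$

## 5 Proof of Theorem 3.2

Part (i) is Theorem 3.1. For part (ii), we first show that the weighted problem has value at least $v$, by inserting a slightly modified population solution. We then show that $\hat c$ is at least the weighted value. This second step compares weighted and unweighted sums at a point that depends on the weights, and uses Proposition 4.2 again. Part (iii) is a change of measure.

### 5.1 Properties of the optimal solution

Suppose that the expected revenue under $\mathbb Q$ is finite on $X$. Being concave, it is bounded above. The objective in (7) is upper semicontinuous by Fatou's lemma, and it is at most $e^{-r}(\alpha+\mathbb E_{\mathbb Q}[\zeta(x,\xi)])-\alpha$. So the maximum is attained for every $r>0$.

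**Lemma 5.1.** *Let $r\in(0,1]$ and let $(x,\alpha)$ attain $v_r(\mathbb Q)$. Put $g=\alpha+\zeta(x,\cdot)$ and $\nu=\mathbb E_{\mathbb Q}[g^{-t}]^{-1/t}$. Suppose that $\nu>0$, and define*
$$q=e^{-r}(\nu/g)^{1+t},\qquad u=t+(1-t)g/\nu,\qquad y=u^{-t}-1.$$

*(a) $\mathbb E_{\mathbb Q}[q]\le1$, and $\mathbb E_{\mathbb Q}[q\,\zeta(x',\xi)]\le v_r(\mathbb Q)$ for all $x'\in X$.*

*(b) $|y|\le1$, $\mathbb E_{\mathbb Q}[y]\le0$ and $\mathbb E_{\mathbb Q}[y^2]\le2tr$.*

*(c) Let $\mathbb Q'$ and $r'$ satisfy $\mathbb E_{\mathbb Q'}[y]\le t((1-2t)r-r')$. Then $\alpha'=\alpha+t\nu/(1-t)$ satisfies*
$$e^{-r'}\,\mathbb E_{\mathbb Q'}[(\alpha'+\zeta(x,\xi))^{-t}]^{-1/t}-\alpha'\ge v_r(\mathbb Q).$$

*Proof.* (a) Let $g'=\alpha'+\zeta(x',\cdot)$ for any feasible $(x',\alpha')$, and put $g_\tau=g+\tau(g'-g)$. Move towards $(x',\alpha')$ in (8) while keeping $\nu$ fixed. Optimality and concavity of $\zeta$ give
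$$e^{-r}\nu^{1+t}\,\mathbb E_{\mathbb Q}\Big[\frac{g^{-t}-g_\tau^{-t}}{t\tau}\Big]\le\alpha'-\alpha.$$
The quotient is integrable at $\tau=1/2$ and increases as $\tau\downarrow0$. By monotone convergence, $\mathbb E_{\mathbb Q}[q(g'-g)]\le\alpha'-\alpha$. Since $\mathbb E_{\mathbb Q}[qg]=e^{-r}\nu$, this reads
$$\mathbb E_{\mathbb Q}[q\,\zeta(x',\xi)]+\alpha'(\mathbb E_{\mathbb Q}[q]-1)\le v_r(\mathbb Q).$$
Take $\alpha'\to\infty$ and $\alpha'=0$.

(b) We have $0<u^{-t}\le t^{-t}<2$. Let $h=(\nu/g)^t$, which has mean one. By convexity $u^{-t}\le t+(1-t)h$, so $\mathbb E_{\mathbb Q}[y]\le0$.

As $u$ lies between $1$ and $g/\nu$, we have $|y|\le|h-1|$. Jensen's inequality under the probability measure $h\,\mathbb Q$, followed by (a), gives $\mathbb E_{\mathbb Q}[h^2]\le\mathbb E_{\mathbb Q}[h^{1+1/t}]^t\le e^{tr}\le1+2tr$.

(c) We have $\alpha'+\zeta(x,\cdot)=\nu u/(1-t)$ and
$$e^{-r'}\,\mathbb E_{\mathbb Q'}[u^{-t}]^{-1/t}\ge e^{-r'-\mathbb E_{\mathbb Q'}[y]/t}\ge e^{-r}e^{2tr}\ge(1-t)e^{-r}+t,$$
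where the last step uses $e^r-1\le2r$. Multiply by $\nu/(1-t)$ and subtract $\alpha'$. $\square$

### 5.2 Removing the weights

**Lemma 5.2.** *Fix the data in (4), and let $k=n-2d\ge0$. Let $y_1,\dots,y_n:\mathbb R^d\to[-1,1]$ be Borel functions, evaluated at $\hat z$. Then $Y=S_k(y)-\sum_iw_i(e^{y_i}-1)$ satisfies $\mathbb E_w[e^{\theta Y}]\le(1-\theta)^{-4d}$ for $0\le\theta<1$.*

*Proof.* We use induction on $n$. For $n=2d$ we have $Y\le\sum_iw_i$, which suffices.

For $n>2d$, let $y^{-i}$ be $y$ without its $i$th entry. Apply Proposition 4.2 with
$$F=e^{\theta S_k(y)},\qquad K_i=e^{\theta S_{k-1}(y^{-i})}/F,\qquad a_i=1+\theta(e^{y_i}-1),\qquad b_i=e^{y_i}.$$
Then $\Pi$ is $e^{\theta Y}$ times the law of $w$, with total mass $A(\theta)=\mathbb E_w[e^{\theta Y}]$. The integral $\int K_i\,\mathrm d\Pi_i$ is the same quantity for the problem without sample $i$.

Since $S_k(y)\le y_i+S_{k-1}(y^{-i})$, we have $\log(K_ib_i)\ge(1-\theta)y_i$. Also $b_i-a_i=(1-\theta)(e^{y_i}-1)$. Hence (10) and the induction hypothesis give
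$$n(1-\theta)^{-4d}\ge(n-4d)A(\theta)+(1-\theta)A'(\theta).$$
Lemma 4.3 finishes the proof. $\square$

### 5.3 Conservatism upper bound

We prove (ii). As $\hat c\ge0$, we may assume $v>0$.

The hypotheses give $t\le\varepsilon/C$ and $\lambda\ge C^2(d+1)/\varepsilon^3$. By (6), $kr\le\lambda+3\sqrt{p\lambda}$. For $C$ large enough, therefore,
$$k\ge n/2,\qquad r\le(1+\varepsilon/4)\lambda/n,\qquad t\le\varepsilon/16.$$
Since $r_1\le r_2\le2\lambda/n\le1$, it follows that
$$t\big((1-2t)r_2-r_1\big)\ge\frac{\varepsilon\kappa}{2n},\qquad t\big((1-2t)r_1-r\big)\ge\frac{\varepsilon\kappa}{2n}.\tag{13}$$
Let $\mathbb P_w=\sum_iw_i\delta_{\xi_i}/\sum_iw_i$. We work on the event $n/2\le\sum_iw_i\le2n$, which fails with probability at most $2e^{-n/6}$.

*Step 1: $v_{r_1}(\mathbb P_w)\ge v$.* Take $y$ from Lemma 5.1 for $(\mathbb P,r_2)$. For $\eta=\varepsilon/64$, part (b) gives
$$\mathbb E[e^{\eta w_iy(\xi_i)}]=\mathbb E[(1-\eta y)^{-1}]\le1+\eta\,\mathbb E[y]+2\eta^2\,\mathbb E[y^2]\le e^{8\eta^2\kappa/n}.$$
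So $\sum_iw_iy(\xi_i)\le\varepsilon\kappa/4$, except with probability at most $e^{-\varepsilon^2\kappa/512}$. In that case $\mathbb E_{\mathbb P_w}[y]\le\varepsilon\kappa/(2n)$. Lemma 5.1(c) and (13) give $v_{r_1}(\mathbb P_w)\ge v$.

*Step 2: $\hat c\ge v_{r_1}(\mathbb P_w)$.* For feasible $z=(x,\alpha,\nu)$ with $\nu>0$, put
$$y_i(z)=\big(t+(1-t)(\alpha+\zeta(x,\xi_i))/\nu\big)^{-t}-1,$$
and put $y_i(z)=0$ otherwise. Let $\eta=\varepsilon/128$. Apply Lemma 5.2 in dimension $d+2$ to the functions $\eta y_i$, with $\theta=1/2$. Except with probability at most $2^{4(d+2)}e^{-4\eta^2\kappa}$,
$$\eta S_k(y)\le8\eta^2\kappa+\sum_iw_i(\eta y_i+\eta^2y_i^2).$$

On the event of Step 1 the solution has $\nu>0$, so Lemma 5.1(b) applies to $(\mathbb P_w,r_1)$. It bounds the last sum by $2n\cdot2tr_1\eta^2\le8\eta^2\kappa$. Thus $S_k(y)\le\varepsilon\kappa/8$.

The sum of any $k$ of the $y_i$ exceeds $S_k(y)$ by at most $2(n-k)=4d+8\le\varepsilon\kappa/8$. Hence the uniform distribution $\mathbb Q'$ on the $k$ retained samples satisfies
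$$\mathbb E_{\mathbb Q'}[y]\le\frac{\varepsilon\kappa}{4k}\le\frac{\varepsilon\kappa}{2n}.$$
The geometric mean in (2) dominates the power mean in (7). Lemma 5.1(c) and (13) therefore give $\hat c\ge v_{r_1}(\mathbb P_w)$.

Altogether,
$$\mathbb P[\hat c<v]\le2e^{-n/6}+e^{-\varepsilon^2\kappa/512}+2^{4(d+2)}e^{-\varepsilon^2\kappa/4096}.$$
As $n\ge\varepsilon^2\kappa\ge C(d+1)$, this is at most $e^{-\varepsilon^2\kappa/C}$ for $C$ large enough. $\square$

### 5.4 Conservatism lower bound

We prove (iii) by a two-point affinity argument, in the manner of Juditsky and Nemirovski (2009).

Fix $\delta>0$. Replacing $\zeta$ by $\zeta+\delta$ raises the value in (7) by at most $\delta$ and ensures $\nu>0$. Put $s=t/(1+t)$. Lemma 5.1(a) and the definition of $q$ yield a function $q\ge0$ with
$$\mathbb E_{\mathbb P}[q]\le1,\qquad\sup_x\mathbb E_{\mathbb P}[q\,\zeta(x,\xi)]\le v+\delta,\qquad\mathbb E_{\mathbb P}[q^s]=e^{-sr_2}.$$
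Under $\mathbb Q=q\,\mathbb P+(1-\mathbb E_{\mathbb P}[q])\delta_{\xi_0}$, no decision earns more than $v+\delta$. So $B=\{\hat c'>v+\delta\}$ is a disappointment under $\mathbb Q$. Writing $T=\prod_iq(\xi_i)$, we get
$$\mathbb E_{\mathbb P}[T\mathbf 1_B]\le\mathbb Q[B]\le e^{-(1+3\varepsilon)\lambda}.$$
Hölder's inequality on $B$ and on its complement gives
$$e^{-s(1+2\varepsilon)\lambda}=\mathbb E_{\mathbb P}[T^s]\le e^{-s(1+3\varepsilon)\lambda}+\mathbb P[B^c]^{1-s}.$$
Since $s\varepsilon\lambda\ge\varepsilon\kappa/2\ge\log2$ and $1/(1-s)=1+t\le2$,
$$\mathbb P[\hat c'\le v+\delta]\ge\tfrac14e^{-(1+2\varepsilon)\kappa}\ge e^{-3\kappa}.$$
Let $\delta\downarrow0$. $\square$

## A Proofs

### A.1 Proof of Proposition 2.1

Let $\mathbb P$ be uniform on $\{(n+1)^{-j}:1\le j\le N\}$ with $N\ge\max(3,2n/\delta)$. Up to order, a sample $S$ is determined by its average $s$. Let $X$ be the polygon with vertices $x_S=(s,s^2)$.

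For small $\eta\in(0,1/2]$, put $A(x,\xi)=1+\eta(2\xi x_1-x_2)$. Let $\zeta(\cdot,\xi)$ be the least concave function on $X$ with vertex values $A(x_S,\xi)\mathbf 1\{\xi\in S\}$. It is piecewise affine, and $0\le\zeta\le A$.

Consider first the revenue $A$, whose values lie in $[1-\eta,1+\eta]$. The concave objective in (2) has derivative at most $e^{-r}(1+\eta)/(1-\eta)-1$ at $\alpha=0$, which is negative for small $\eta$. So the estimator is $e^{-r}$ times the geometric mean.

The concave function $\frac1n\sum_i\log A(\cdot,\xi_i)$ has directional derivative $-\eta(s-s')^2+O(\eta^2)$ at $x_S$ towards another vertex $x_{S'}$. For small $\eta$ these finitely many numbers are all negative, so $x_S$ is the unique KL-DRO solution.

The estimator is monotone in the revenues, and $\zeta(x_S,\xi_i)=A(x_S,\xi_i)$ for all $i$. Hence $x_S$ is also the unique solution for $\zeta$, with value at least $e^{-r}/2$. Finally, $\mu(x_S)\le2n/N\le\delta$. $\square$

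### A.2 Proof of Proposition 2.2

For $j\le d$ and $b\in\{0,1\}$, let scenario $(j,b)$ pay $1-|x_j-b|$. Let one further scenario pay $1$. For $s\in\{0,1\}^d$, put mass $1/(2n)$ on each $(j,s_j)$ and the rest on the further scenario. The decision $x=s$ then earns $1$ surely.

Draw $s$ uniformly. Each coordinate is unobserved with probability at least $1/2$, and in that case $|\hat x_j-s_j|$ has conditional mean $1/2$. So $1-\mu(\hat x)$ lies in $[0,d/(2n)]$ and has mean at least $d/(8n)$. For some $s$ it is therefore at least $d/(16n)$ with probability at least $1/8$. $\square$

### A.3 Proof of Proposition 3.3

Apply Theorem 3.2 with $\varepsilon=1/2$, $\lambda=8C^2(d+\ell)$ and $\kappa=\lambda/(2C)$. Then $r_2=\rho$ with $C'=16C^2$, and $\mu(\hat x)\ge\hat c\ge v_\rho(\mathbb P)$ with probability at least $1-2e^{-\ell}$.

Fix $x$ and $a$ with $\mu=\mu(x)>0$ and $\sigma=\sigma_a(x)<\infty$, the other cases being trivial. Put
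$$m=2\mu+\sigma\rho^{-1/a},\qquad\alpha=m-\mu,\qquad\Delta=\zeta(x,\xi)-\mu,\qquad g=m+\Delta.$$
Then $g\ge\max(m/2,|\Delta|)$, so
$$\mathbb E[m/g]=1+\mathbb E[\Delta^2/(mg)]\le1+2(\sigma/m)^a.$$
The power mean in (7) lies between the harmonic mean and $m$. It is therefore at least $m-2\sigma\rho^{1-1/a}$, and
$$v_\rho(\mathbb P)\ge m-2\sigma\rho^{1-1/a}-\rho m-\alpha=(1-2\rho)\mu-3\sigma\rho^{1-1/a}.\qquad\square$$

### A.4 Proof of Proposition 3.4

Given the data, let $\bar c$ be the largest median of $\hat c$, and let $B=\{\hat c\ge\bar c\}$. Markov's inequality gives $\mathbb P[\bar c<v]\le2\,\mathbb P[\hat c<v]$, which is the second claim.

If $\bar c=0$, take any fixed decision. Otherwise, let $\hat\alpha$ be the smallest maximizer in (2), and put
$$\omega=\frac1{\hat\alpha+\hat c},\qquad\bar x=\frac{\mathbb E_w[\omega\hat x\mid B]}{\mathbb E_w[\omega\mid B]}.$$
Suppose that $\mu(\bar x)<\bar c$. Concavity of $\mu$ gives $\mathbb E_w[\omega(\mu(\hat x)-\hat c)\mid B]<0$. Equivalently, $U=\omega(\hat\alpha+\mu(\hat x))$ satisfies $\mathbb E_w[U\mid B]<1$.

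The statistic in (12) obeys $\hat L\ge e^{kr}U^{-k}$. Jensen's inequality then gives $\mathbb E_w[\hat L^\theta]\ge e^{\theta kr}/2$. By (12) and Markov's inequality with $\theta=1-p/(kr)$, this has probability at most $2e^{-\lambda}$. $\square$
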